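\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\af}{\mathfrak{a}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Pet}{\mathrm{Pet}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Log}{Log}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix} #1 & #2\\ #3 & #4 \end{smallmatrix}\right)}

\begin{document}
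\title[Petersson norm of Hecke's cusp forms]
{A Short Proof of Li's Formula for the Petersson Norm of Hecke's Cusp Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y.~Li showed that the Petersson norm of Hecke's vector-valued weight one cusp form attached to a real quadratic field is given by two Rademacher symbols and the logarithm of a unit. We give a short proof, in which Hilbert's Theorem 90 splits the Rankin--Selberg series into two products of zeta functions of binary lattices.
\end{abstract}
\maketitle

\section{Introduction}

Let $F = \Qb(\sqrt{D}) \subset \Rb$ be a real quadratic field of discriminant $D$, let $\af \subset \Oc_F$ be a nonzero ideal, and let $\kappa$ be a positive integer. Hecke \cite{Hecke26} attached to the even lattice $L = (\af, \kappa \Nm/\Nm(\af))$ a vector-valued cusp form $\vartheta_L$ of weight one for $\Gamma := \SL_2(\Zb)$. Its Petersson norm
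\[
\|\vartheta_L\|^2_{\Pet} := \int_{\Gamma \backslash \Hc} v\, |\vartheta_L(\tau)|^2 \, \frac{du\,dv}{v^2}, \qquad \tau = u + iv,
\]
was computed by Li \cite{Li}.

To state the formula, let $\ep_\kappa = \alpha + \beta \sqrt{D}$ be the least totally positive unit $>1$ that is congruent to $1$ modulo $\kappa\sqrt{D}\,\Oc_F$. Write $L^\vee$ for the dual lattice, choose a $\Zb$-basis $\{a\sqrt{D} + b, d\}$ of $L \cap 2L^\vee$ with $a, b, d \in \Qb$ and $a, d > 0$, and put
\[
\gamma_{D, \kappa} := \begin{pmatrix} \alpha & D\beta \\ \beta & \alpha \end{pmatrix}, \quad
g_L := \begin{pmatrix} a & b \\ 0 & d \end{pmatrix}, \quad
g_\kappa := \begin{cases}
\smat{2/(D\kappa)}{0}{0}{1}, & 2 \mid D\kappa,\\[4pt]
\smat{1/(D\kappa)}{1}{0}{2}, & 2 \nmid D\kappa.
\end{cases}
\]
Let $\Psi$ be the Rademacher symbol (see \S\ref{subsec:Rademacher}).

\begin{thm}[{\cite[Theorem 1.1]{Li}}]
\label{thm:main}
The matrices $\gamma_0 := g_\kappa \gamma_{D, \kappa} g_\kappa^{-1}$ and $\gamma_1 := g_L \gamma_{D, \kappa} g_L^{-1}$ lie in $\Gamma$, and
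\[
\|\vartheta_L\|^2_{\Pet} = -\frac{1}{12} \bigl( \Psi(\gamma_0) + \Psi(\gamma_1) \bigr) \log \ep_\kappa .
\]
\end{thm}

\begin{rmk}
The matrix $\gamma_{D,\kappa} \in \SL_2(\Qb)$ is described in \cite{Li} as an element of $\Gamma$. It need not be integral: $\ep_1 = (7 + 3\sqrt{5})/2$ for $D = 5$. This does not affect the formula.
\end{rmk}

For instance, take $D = 12$, $\kappa = 1$ and $\af = \sqrt{12}\,\Oc_F$. This is Hecke's example, in which four components of $\vartheta_L$ are $\pm\eta^2$ and the rest vanish. Both $\gamma_0$ and $\gamma_1$ have symbol $-2$, and so $\|\eta^2\|^2_{\Pet} = \frac16 \log(2 + \sqrt{3})$.

The purpose of this note is to give a simpler proof of Theorem \ref{thm:main}. By the Rankin--Selberg method, the norm is the residue of a Dirichlet series that counts, with signs, the pairs $\lambda_1, \lambda_2 \in L^\vee$ which have equal norm and are congruent modulo $L$. The main point is that these pairs are exactly
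\[
(\lambda_1, \lambda_2) = (x\xi, -x\xi'),
\]
where $x$ is a primitive vector of $L$ and $\xi$ runs over a lattice $B$ \emph{that does not depend on $x$}. The Dirichlet series is therefore a sum of two products, each of a zeta function of $L$ and a zeta function of $B$. In each product, one factor has a pole at $s = 1$ and contributes $\log \ep_\kappa$, while the other contributes a Rademacher symbol. Besides the modularity of $\vartheta_L$, we quote three textbook facts about modular forms, namely \eqref{eq:Dedekind}, \eqref{eq:residue} and \eqref{eq:Hecke} below.

The only earlier proof that we know is Li's. It treats the norm as a double cycle integral of a theta lift of signature $(2,2)$ and removes one integration by Stokes' theorem. It then changes the model of the Weil representation, computes three kinds of orbital integrals, and finishes with Kronecker's limit formula and a theorem of Meyer. Only this last, classical step has a counterpart here, Proposition \ref{prop:zeta}, and we include its proof. That the norm lies in $\Qb \log \ep_\kappa$ also follows from the work of Charollois and Li \cite{CL}. For imaginary quadratic fields, Ehlen \cite{Ehlen} had obtained a two-term formula, again from a theta lift of signature $(2,2)$.

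The Rankin--Selberg method is the usual way to find the norm of a scalar-valued dihedral newform, where Euler products are available (see e.g.\ \cite{Stark, Tanaka}). The parametrization above takes the place of the Euler product. It has a familiar source: our pairs are the isotropic vectors of the unimodular lattice used in \cite{Li}, and the parametrization is a form of the factorization of an integral matrix of rank one as a column times a row. That factorization is used in \cite{AFP} to compute the Rankin--Selberg transform of the Siegel theta function of signature $(2,2)$.

We fix notation in \S\ref{sec:setup}, evaluate the Dirichlet series in \S\ref{sec:calculations}, and deduce Theorem \ref{thm:main} in \S\ref{sec:proof}.

\section{Setup}
\label{sec:setup}

\subsection{Hecke's Theta Function}
We write $x'$ for the conjugate of $x \in F$ and abbreviate
\[
N := \Nm(\af)/\kappa, \qquad \delta := \kappa \sqrt{D}, \qquad \ep := \ep_\kappa, \qquad \ell := \log \ep, \qquad U := \ep^{\Zb}.
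\]
The quadratic form $Q = \Nm/N$ takes integer values on $L$. Its bilinear form is $\langle x, y \rangle = \tr(xy')/N$, and $L^\vee = \delta^{-1} L$. Hence $U$ preserves every coset $h \in L^\vee/L$. The components of $\vartheta_L$ are
\begin{equation}
\label{eq:theta}
\vartheta_h(\tau) = \sum_{\substack{\lambda \in U \backslash h \\ Q(\lambda) > 0}} \sgn(\lambda)\, e^{2\pi i Q(\lambda) \tau}
=: \sum_{\substack{n \in Q(h) + \Zb \\ n > 0}} c(n, h)\, e^{2\pi i n \tau},
\end{equation}
and $|\vartheta_L|^2 = \sum_h |\vartheta_h|^2$. By Hecke's theorem \cite{Hecke26} (see also \cite{CL}), $\vartheta_L$ is a cusp form of weight one for the Weil representation of $L$, which is unitary. So $v|\vartheta_L(\tau)|^2$ is $\Gamma$-invariant and decays exponentially as $v \to \infty$.

\subsection{Lattices in $F$}
We call a basis $\omega = \binom{\omega_1}{\omega_2}$ of a lattice $\Lambda \subset F$ \emph{positive} if $\omega_1 \omega_2' - \omega_1' \omega_2 > 0$. This number is then the covolume $V(\Lambda)$ of $\{(x, x') : x \in \Lambda\}$ in $\Rb^2$. The second lattice that we need is
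\begin{equation}
\label{eq:B}
B := \delta^{-1}(\Zb + \kappa \Oc_F) = \bigl\{ \tfrac12 (m + n/\delta) : m, n \in \Zb, \ n \equiv D\kappa m \bmod 2 \bigr\}.
\end{equation}
Note that
\begin{equation}
\label{eq:covol}
V(L) = \Nm(\af)\sqrt{D} = N\delta, \qquad V(B) = 1/\delta.
\end{equation}

\begin{lemma}
\label{lemma:matrices}
The lattices $B$ and $L$ have positive bases $\omega$ satisfying $\ep\omega = \gamma_0 \omega$ and $\ep\omega = \gamma_1 \omega$, respectively. Moreover $\gamma_0, \gamma_1 \in \Gamma$.
\end{lemma}

\begin{proof}
Let $\rho = \binom{\sqrt{D}}{1}$, so that $\gamma_{D,\kappa}\, \rho = \ep \rho$. For $g \in \GL_2^+(\Qb)$, the basis $\omega = g\rho$ is positive and satisfies $\ep \omega = g \gamma_{D,\kappa} g^{-1} \omega$.

In the coordinates $(m, n)$ of \eqref{eq:B}, the entries of $\frac12 g_\kappa \rho$ are $(0,2), (1,0)$ if $D\kappa$ is even, and $(1,1), (2,0)$ if $D\kappa$ is odd. So $\frac12 g_\kappa \rho$ is a basis of $B$. In the even case $2$ divides $\delta$ in $\Oc_F$, and in the odd case it is prime to $\delta$. Thus $L \cap 2L^\vee = \delta L^\vee \cap 2L^\vee$ equals $L$ or $2L$, and $g_L \rho$ or $\frac12 g_L \rho$ is a basis of $L$.

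Finally, $\ep$ lies in the ring $\Zb + \kappa\Oc_F$, so it maps $B$ and $L$ into themselves. Hence the $\gamma_j$ are integral, and their determinant is $\Nm(\ep) = 1$.
\end{proof}

\subsection{Rademacher Symbol and Eisenstein Series}
\label{subsec:Rademacher}
Let $\gamma = \smat{a}{b}{c}{d} \in \Gamma$ have trace $>2$, as $\gamma_0$ and $\gamma_1$ do. Then $c \neq 0$, and the Rademacher symbol of $\gamma$ is
\[
\Psi(\gamma) = \frac{a + d}{c} - 12 \sgn(c)\, s(a, |c|) - 3 \sgn(c),
\]
where $s(a, |c|) = s(d, |c|)$ is the Dedekind sum. Fix a holomorphic logarithm of the eta function on $\Hc$, and let $\Log$ be the principal logarithm. Dedekind's transformation formula \cite[Ch.~4]{RG} says that
\begin{equation}
\label{eq:Dedekind}
\log \eta(\gamma z) - \log \eta(z) - \tfrac12 \Log(cz + d) = \frac{\pi i}{12} \Psi(\gamma), \qquad z \in \Hc.
\end{equation}

From now on $s > 1$ is real, and $s \to 1$ means the limit from the right. Let $\Gamma_\infty \subset \Gamma$ be the stabilizer of $\infty$. The Eisenstein series $E(\tau, s) = \sum_{\sigma \in \Gamma_\infty \backslash \Gamma} \Im(\sigma\tau)^s$ satisfies
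\begin{equation}
\label{eq:residue}
\lim_{s \to 1}\, (s-1) E(\tau, s) = 3/\pi,
\end{equation}
and $(s-1)E(\tau, s) = O(v^2)$ uniformly for $1 < s \le 2$ and $v \ge \frac12$ \cite[Ch.~3]{Iwaniec}. In weight two, Hecke's summation \cite[\S 2.3]{Zagier} gives
\begin{equation}
\label{eq:Hecke}
\lim_{s \to 1} \sum_{(m, n) \in \Zb^2 \setminus \{0\}} \frac{|mz + n|^{2-2s}}{(mz + n)^{2}}
= -4\pi i\, \frac{d}{dz} \log \eta(z) - \frac{\pi}{\Im z},
\end{equation}
locally uniformly in $z \in \Hc$. The right side is the familiar $\frac{\pi^2}{3} E_2^*(z)$.

\section{Calculations}
\label{sec:calculations}

For a $U$-stable lattice $\Lambda \subset F$, define
\[
Z^+_\Lambda(s) := \sum_{x \in U \backslash (\Lambda \setminus \{0\})} \frac{1}{|\Nm x|^{s}}, \qquad
Z^-_\Lambda(s) := \sum_{x \in U \backslash (\Lambda \setminus \{0\})} \frac{\sgn (\Nm x)}{|\Nm x|^{s}} .
\]
We first find the behavior of these series at $s = 1$. We then express through them the Rankin--Selberg series
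\[
R(s) := \sum_{h \in L^\vee/L} \sum_{n} c(n, h)^2\, n^{-s}.
\]

\subsection{Zeta Functions at $s = 1$}
The next proposition is classical. Its first formula is Dirichlet's. The second is Meyer's \cite{Meyer}, and we prove it by Hecke's method of integrating an Eisenstein series along a closed geodesic (compare \cite[Ch.~II]{Siegel}).

\begin{prop}
\label{prop:zeta}
Let $\omega$ be a positive basis of $\Lambda$ with $\ep\omega = \gamma\omega$ and $\gamma = \smat{a}{b}{c}{d} \in \Gamma$, and put $V = V(\Lambda)$. Then $Z_\Lambda^\pm(s)$ converge absolutely for $s > 1$, and
\[
\lim_{s \to 1}\, (s-1) Z^+_\Lambda(s) = \frac{4\ell}{V}, \qquad
\lim_{s \to 1} Z^-_\Lambda(s) = \frac{\pi^2\, \Psi(\gamma)}{3V} .
\]
\end{prop}

\begin{proof}
The $U$-orbits with $0 < |\Nm x| \le T$ correspond to the lattice points $(x, x')$ in the dilate by $\sqrt{T}$ of the region
\[
\{ (\pm \sqrt{r}\, e^{t}, \pm \sqrt{r}\, e^{-t}) : 0 < r \le 1, \ 0 \le t < \ell \},
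\]
where the signs are independent. This region has area $4\ell$, so the number of such orbits is asymptotic to $4\ell T/V$. Partial summation gives the convergence and the first limit.

For the second limit, put $x(t) := x e^t - i x' e^{-t}$ for $x \in F$ and $t \in \Rb$. This is $\Qb$-linear in $x$, and
\[
(\ep x)(t) = x(t + \ell), \qquad \tfrac{d}{dt}\, x(t) = \overline{x(t)} .
\]
We compute in two ways the limit of
\[
I(s) := \int_0^\ell \sum_{x \in \Lambda \setminus \{0\}} \frac{|x(t)|^{2-2s}}{x(t)^2}\, dt
= \sum_{x \in U \backslash (\Lambda \setminus \{0\})} \int_\Rb \frac{\overline{x(t)}^{\,2}}{|x(t)|^{2+2s}}\, dt .
\]
After a translation of $t$ in each term on the right, we have
\[
|x(t)|^2 = 2|\Nm x| \cosh 2t, \qquad \overline{x(t)}^{\,2} = 2|\Nm x| \bigl( \sinh 2t + i \sgn(\Nm x) \bigr).
\]
The odd part integrates to zero, so
\begin{equation}
\label{eq:unfold}
I(s) = \frac{i}{2^{s}}\, Z_\Lambda^-(s) \int_\Rb \frac{dt}{(\cosh 2t)^{1+s}},
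\end{equation}
and the last integral tends to $1$ as $s \to 1$.

Now let $w = \omega_2(t)$ and $z = \omega_1(t)/\omega_2(t)$. From $\Im\bigl(\omega_1(t)\overline{\omega_2(t)}\bigr) = V$ we get $\Im z = V/|w|^2$ and $dz/dt = -2iV/w^2$. The numbers $x(t)$ with $x \in \Lambda$ are the numbers $w(mz + n)$ with $m, n \in \Zb$. By \eqref{eq:Hecke}, the integrand defining $I(s)$ converges uniformly on $[0, \ell]$ to
\[
\frac{1}{w^2} \Bigl( -4\pi i\, \frac{d}{dz} \log\eta(z) - \frac{\pi |w|^2}{V} \Bigr)
= \frac{2\pi}{V}\, \frac{d}{dt} \Bigl( \log \eta(z) - \frac12 \log w \Bigr).
\]
Since $\ep\omega = \gamma\omega$, we have $z(\ell) = \gamma z(0)$ and $w(\ell)/w(0) = cz(0) + d$. As $w$ stays in one quadrant, the increment of $\log w$ over $[0, \ell]$ is $\Log(cz(0) + d)$. The trace of $\gamma$ is $\ep + \ep^{-1} > 2$, so \eqref{eq:Dedekind} gives $I(s) \to \frac{2\pi}{V} \cdot \frac{\pi i}{12} \Psi(\gamma)$. Comparison with \eqref{eq:unfold} proves the second limit.
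\end{proof}

\subsection{Pairs of Equal Norm}
Let $L_{\prim}$ be the set of primitive vectors of $L$, and let
\[
S := \{ (\lambda_1, \lambda_2) \in L^\vee \times L^\vee : \lambda_1 - \lambda_2 \in L, \ Q(\lambda_1) = Q(\lambda_2) \neq 0 \}.
\]

\begin{lemma}
\label{lemma:pairs}
The map $(x, \xi) \mapsto (x\xi, -x\xi')$ sends $L_{\prim} \times (B \setminus \{0\})$ onto $S$, and its fibers are the sets $\{\pm(x, \xi)\}$.
\end{lemma}

\begin{proof}
Let $\lambda_1, \lambda_2 \in F^\times$ have the same norm. By Hilbert's Theorem 90, $-\lambda_2/\lambda_1 = \xi'/\xi$ for some $\xi \in F^\times$, which is unique up to $\Qb^\times$. Exactly two choices $\pm\xi$ make $x := \lambda_1/\xi$ a primitive vector of $L$, and then $(\lambda_1, \lambda_2) = (x\xi, -x\xi')$. It remains to show that this pair lies in $S$ if and only if $\xi \in B$.

Complete $x$ to a positive basis $\binom{x}{y}$ of $L$. By \eqref{eq:covol}, $xy'/N = (k + \delta)/2$ with $k = \langle x, y \rangle \in \Zb$. Taking norms gives $k^2 - D\kappa^2 = 4Q(x)Q(y)$, so $k \equiv D\kappa \bmod 2$. If we write $\xi = \frac12(m + n/\delta)$ with $m, n \in \Qb$, then
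\[
\lambda_1 - \lambda_2 = mx, \qquad \langle \lambda_1, x \rangle = m\,Q(x), \qquad \langle \lambda_1, y \rangle = \frac{km + n}{2} .
\]
Hence $(\lambda_1, \lambda_2) \in S$ if and only if $m \in \Zb$ and $km + n \in 2\Zb$. By \eqref{eq:B}, this says that $\xi \in B$.
\end{proof}

\begin{prop}
\label{prop:factor}
For $s > 1$ we have
\[
\zeta(2s) R(s) = -\frac{N^s}{8} \bigl( Z^+_L(s) Z^-_B(s) + Z^-_L(s) Z^+_B(s) \bigr).
\]
\end{prop}

\begin{proof}
Squaring the coefficients in \eqref{eq:theta} gives
\[
R(s) = \sum_{\substack{(\lambda_1, \lambda_2) \in (U \times U) \backslash S \\ Q(\lambda_1) > 0}} \frac{\sgn(\lambda_1 \lambda_2)}{Q(\lambda_1)^s} .
\]
We substitute $(\lambda_1, \lambda_2) = (x\xi, -x\xi')$. Multiplying $(x, \xi)$ by $(\ep^j, \ep^k)$ multiplies $(\lambda_1, \lambda_2)$ by $(\ep^{j+k}, \ep^{j-k})$. These elements form a subgroup of index two in $U \times U$, which acts freely on $S$. Since also $-1 \notin U$, Lemma \ref{lemma:pairs} shows that each element of $(U \times U) \backslash S$ comes from exactly four pairs of orbits $(Ux, U\xi)$.

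Next, $Q(\lambda_1) = \Nm(x)\Nm(\xi)/N$ and $\lambda_1\lambda_2 = -x^2 \Nm(\xi)$. So the quantity $-\frac12 (\sgn \Nm \xi + \sgn \Nm x)$ equals $\sgn(\lambda_1\lambda_2)$ when $Q(\lambda_1) > 0$, and vanishes when $Q(\lambda_1) < 0$. Therefore
\[
R(s) = -\frac{N^s}{8} \sum_{x \in U \backslash L_{\prim}} \ \sum_{\xi \in U \backslash (B \setminus \{0\})}
\frac{\sgn \Nm \xi + \sgn \Nm x}{|\Nm x|^s\, |\Nm \xi|^s} .
\]
This sum converges absolutely by Proposition \ref{prop:zeta}, which justifies the rearrangements. Multiplication by $\zeta(2s)$ replaces $L_{\prim}$ with $L \setminus \{0\}$.
\end{proof}

\section{Proof}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lemma:matrices} shows that $\gamma_0, \gamma_1 \in \Gamma$. Unfolding the Eisenstein series and applying Parseval's identity to each $\vartheta_h$, we find
\begin{align*}
\int_{\Gamma \backslash \Hc} v\, |\vartheta_L(\tau)|^2 E(\tau, s)\, \frac{du\,dv}{v^2}
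&= \int_0^\infty \sum_{h, n} c(n, h)^2 e^{-4\pi n v}\, v^{s-1}\, dv \\
&= \frac{\Gamma(s)}{(4\pi)^s}\, R(s).
\end{align*}
Multiply by $s - 1$ and let $s \to 1$. By \eqref{eq:residue} and dominated convergence,
\[
\|\vartheta_L\|^2_{\Pet} = \frac{1}{12} \lim_{s \to 1}\, (s-1) R(s).
\]
We now use Proposition \ref{prop:factor}, and apply Proposition \ref{prop:zeta} to the bases of $B$ and $L$ from Lemma \ref{lemma:matrices}. This gives
\[
\lim_{s \to 1}\, (s-1) R(s) = -\frac{N}{8\,\zeta(2)} \cdot \frac{4\pi^2 \ell}{3\, V(L) V(B)} \bigl( \Psi(\gamma_0) + \Psi(\gamma_1) \bigr).
\]
Since $\zeta(2) = \pi^2/6$ and $V(L)V(B) = N$ by \eqref{eq:covol}, the right side equals $-(\Psi(\gamma_0) + \Psi(\gamma_1)) \log \ep_\kappa$.
\end{proof}

\end{document}
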